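\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand\CH{\mathcal H}
\newcommand\CV{\mathcal V}
\newcommand\CL{\mathcal L}
\newcommand\BR{\mathbb R}
\newcommand\BS{\mathbb S}
\newcommand\BCP{\mathbb{CP}}
\newcommand\Om{\Omega}
\newcommand\Sm{\Sigma}
\newcommand\ld{\lambda}
\newcommand\af{\alpha}
\newcommand\dt{\delta}
\newcommand\vt{\vartheta}
\newcommand\sA{\mathsf A}
\newcommand\sB{\mathsf B}
\newcommand\sC{\mathsf C}
\newcommand\dd{\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\sech}{sech}

\begin{document}

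\title[The basin of attraction of the zero section]{The basin of attraction of the zero section in manifolds of special holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tsai and Wang proved that the zero sections of the Stenzel, Calabi and Bryant--Salamon manifolds attract all sufficiently $C^1$-close submanifolds under the mean curvature flow. We remove the hypothesis on the distance, and replace the smallness constant by $1/20$ in all these manifolds and all dimensions. For the weak flows given by elliptic regularization, we raise the volume bound of Lotay and Schulze from twice to three times the volume of the zero section, which is optimal. Finally, we show that stability fails in the class of all graphs, even for weak flows. The spinor bundle of $S^3$ has arbitrarily $C^0$-small sections whose flows all break into a prescribed odd number of sheets.
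\end{abstract}

\maketitle

\section{Introduction}

A compact calibrated submanifold has the least volume in its homology class, and one would like to find it by running the mean curvature flow from other members of the class. The complete metrics of special holonomy constructed by Stenzel \cite{St}, Calabi \cite{Ca} and Bryant--Salamon \cite{BS} are natural test cases, since the calibrated submanifold is then the only compact minimal one of its dimension \cite{TW1}. This paper studies which initial data flow to it.

\begin{assumption}\label{models}
The manifold $M$ is one of the following:
\begin{enumerate}
\item $T^*S^n$, $n>1$, with the Stenzel metric;
\item the cotangent bundle of a complex projective space, with the Calabi metric;
\item $\BS(S^3)$, $\Lambda^2_-(S^4)$, $\Lambda^2_-(\BCP^2)$ or $\BS_-(S^4)$, with the Bryant--Salamon metric.
\end{enumerate}
\end{assumption}

Write $\pi:M\to B$ for the bundle projection, $n$ for the real dimension of $B$ and $m$ for the rank. We regard $B$ as the zero section and denote the distance to it by $d$. Let $\CV=\ker\dd\pi$ and $\CH=\CV^\perp$, and let $\Om$ be the volume form of $\CH$. Since $B$ is simply connected, a compact connected oriented $n$-dimensional submanifold $\Sm$ with $\Om(T_p\Sm)>0$ everywhere is the graph of a section.

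Tsai and Wang \cite{TW1} found an $\epsilon>0$, depending on $M$, such that the flow of $\Sm$ exists for all time and converges smoothly to $B$ whenever
\begin{equation}\label{TW}
\sup_{p\in\Sm}\big(d(p)+1-\Om(T_p\Sm)\big)<\epsilon .
\end{equation}
They later extended this to strongly stable minimal submanifolds \cite{TW2}. Our first result removes $d$ from \eqref{TW} and gives one value of $\epsilon$ for all $M$.

\begin{thm}\label{smooth}
Let $M$ be as in Assumption \ref{models}, and let $\Sm$ be a compact connected oriented $n$-dimensional submanifold with
\[
\Om(T_p\Sm)\ge\tfrac{19}{20}\qquad\text{for all }p\in\Sm .
\]
Then its mean curvature flow $\Sm_t$ exists smoothly for all time, $\min_p\Om(T_p\Sm_t)$ is non-decreasing, and $\Sm_t$ converges to $B$ exponentially fast in every $C^k$ norm.
\end{thm}

Explicit conditions of this kind go back to Wang \cite{Wa1}, who treated Riemannian products, where $\Om$ is parallel. In \cite{TW1} the terms coming from $\nabla\Om$ and from the curvature are absorbed by a large multiple of $d^2$, which forces $d$ to be small. We show that their sum already has the right sign. The gain comes from the non-integrability of $\CH$ and from a sign pattern of the curvature operator.

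Larger perturbations can develop singularities \cite{Ne}, so one turns to the enhanced Brakke flows of Ilmanen \cite{Il}. Lotay and Schulze \cite{LS} proved that these converge smoothly to $B$ if the initial cycle is homologous to $B$ and has mass less than $2\Vol(B)$. We find the optimal bound for \emph{compatible} flows, a class that contains all flows constructed by elliptic regularization (see section \ref{conv}).

\begin{thm}\label{volume}
Let $M$ be as in Assumption \ref{models}, and let $T_0$ be a compactly supported integral cycle homologous to $B$, of mass at most $3\Vol(B)$. Then every compatible enhanced flow starting from $T_0$ is smooth for large $t$ and converges smoothly to $B$.

For each $M$, the constant $3$ cannot be increased. Moreover, $\BS(S^3)$ contains embedded spheres homologous to $B$, of volume arbitrarily close to $3\Vol(B)$, all of whose enhanced flows converge to $B$ with multiplicity three.
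\end{thm}

The best conceivable form of these theorems would be that every graph flows to $B$, at least in the weak sense. This is false, even for graphs that are $C^0$-close to $B$.

\begin{thm}\label{split}
Let $M=\BS(S^3)$, let $q\ge3$ be odd, and let $\epsilon>0$. There is a smooth section whose graph $\Sm$ lies in $\{d<\epsilon\}$ and has the following property. For large $t$, every enhanced flow starting from $\Sm$ is a disjoint union of $q$ smooth graphs, each of which converges smoothly to $B$. In particular, the smooth flow of $\Sm$ becomes singular in finite time.
\end{thm}

By contrast, graphical hypersurfaces of Euclidean space remain graphical \cite{EH}. Flows of non-graphical hypersurfaces that converge with multiplicity two were constructed by Chen and Sun \cite{CS}.

\begin{rmk}
We do not determine the optimal constant in Theorem \ref{smooth}. Theorem \ref{split} shows that it is positive for $\BS(S^3)$. Whether Theorem \ref{split} holds in the other manifolds is left open.
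\end{rmk}

Sections \ref{geometry} to \ref{stability} prove Theorem \ref{smooth}. Section \ref{weak} treats the volume bound, by combining the argument of \cite{LS} with a parity theorem of White \cite{Wh}. The examples in $\BS(S^3)$ are constructed in section \ref{example}.

\subsection{Notations and conventions}\label{conv}

\subsubsection{Curvature}
As in \cite{TW1}, $R(X,Y,Z,W)=\langle R(Z,W)Y,X\rangle$. We write $R[\,\cdot\,]$ for the associated quadratic form on $2$-vectors, so that $R[X\wedge Y]=R(X,Y,X,Y)$. Along a smooth flow, $\CL=\frac{\dd}{\dd t}-\Delta^{\Sm_t}$.

\subsubsection{Weak flows}
An \emph{enhanced flow} consists of a compactly supported integral $n$-Brakke flow $\mu_t$, $t\ge0$, and a weakly continuous family of integral cycles $T_t$ with $\|T_t\|\le\mu_t$. It \emph{starts from} $T_0$ if $\mu_0=\|T_0\|$. It is \emph{compatible} if, for almost every $t$, the multiplicities of $\mu_t$ and $T_t$ agree mod $2$ almost everywhere. Elliptic regularization produces an enhanced flow starting from any compactly supported integral cycle \cite[\S8]{Il}, and that flow is compatible \cite[\S4]{Wh}. The results of \cite{Wh} are local, and apply to $M$ through an isometric embedding.

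Suppose that during a time interval the flow stays in a compact subset of an open set $U$, and that $\omega$ is a closed $n$-form on $U$. Then $T_t(\omega)$ is constant on that interval, since it is continuous and takes countably many values. In particular the degree $T_t(\pi^*\mathrm{vol}_B)/\Vol(B)$ is constant.

\section{Geometry of the horizontal distribution}\label{geometry}

For sections $u$ of $\CH$ and $v$ of $\CV$, and $X\in TM$, put
\[
G(v,u,X)=\langle\nabla_Xu,v\rangle .
\]
We regard $G$ as a $3$-tensor on $M$ by projecting its first two arguments.

\begin{lem}\label{parity}
The components of $G$, $\nabla G$ and $R$ with an odd number of horizontal arguments vanish.
\end{lem}

\begin{proof}
The base is a symmetric space, and $M$ is a homogeneous bundle with its canonical connection. Hence the geodesic symmetry at $\pi(p)$ lifts to an automorphism of the bundle that preserves the connection and fixes the fiber through $p$ pointwise. For the cotangent bundles, this is the natural lift followed by multiplication by $-1$. It is an isometry, by the form of the metrics in \cite[\S\S2--4]{TW1}. Its differential is $-1$ on $\CH_p$ and $1$ on $\CV_p$.
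\end{proof}

Thus $G$ is a section of $\CV\otimes\CH\otimes\CH$. Let $G^+$ and $G^-$ be its symmetric and skew-symmetric parts in the last two arguments. The tensor $G^-$ measures the non-integrability of $\CH$. Taking maxima over unit vectors $u\in\CH$ and $v\in\CV$, set
\begin{align*}
a_1&=\max\big(|G^+(\cdot,u,\cdot)|^2+|G^-(\cdot,u,\cdot)|^2\big), & a_2&=\max|G(\cdot,u,\cdot)|^2,\\
a_3&=\max|G^+(v,\cdot,\cdot)|^2, & a_4&=\max|G^+(\cdot,u,\cdot)|^2 .
\end{align*}
Here $|\cdot|^2$ is the sum of the squares of all components.

\begin{prop}\label{structure}
The following hold at every point of $M$.
\begin{enumerate}
\item $R=R'+|G^-|^2W$, where $R'$ is a Ricci flat algebraic curvature tensor that is non-negative on $\Lambda^2\CH\oplus\Lambda^2\CV$ and non-positive on $\CH\wedge\CV$. The tensor $W$ is a Ricci flat algebraic curvature tensor on $\CH$ with sectional curvature at most $1$. It is zero unless $M=\Lambda^2_-(\BCP^2)$.
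\item We have $a_1\le2|G^-|^2$, $|G^+|^2\le3|G^-|^2$ and
\begin{equation}\label{eight}
a_1+a_2+a_3+2a_4+\tfrac12|G^+|^2\le8|G^-|^2 .
\end{equation}
\end{enumerate}
\end{prop}

By continuity it is enough to check this off $B$. We use the connection and curvature formulae of \cite{TW1}.

\subsection{The Stenzel metric case}
Let $\bar e_1,\dots,\bar e_n$ be the horizontal frame of \cite[\S2]{TW1}, and $I$ the complex structure, so that $\CV=I\CH$. The index $j$ runs from $2$ to $n$. Denote the coefficient functions $A,B,C$ of \cite{TW1} by $\sA,\sB,\sC$. They are negative functions of $d$, with $|\sA|\le|\sB|$. Put
\[
K_1=\sA\sB+\sB\sC-n\sA\sC,\qquad K_2=\sA\sB+\sA\sC-n\sB\sC,\qquad K_3=(n-1)(\sA+\sB)\sC-2\sA\sB .
\]
Then $K_1+K_2+K_3=0$.

By \cite[\S2.2.1]{TW1}, $R$ is diagonal on $\Lambda^2\CH$, with entries $K_1$ and $\sA\sB+\sB\sC+\sC\sA$. The K\"ahler condition gives $R[\xi+I\xi']=R[\xi+\xi']$ for $\xi,\xi'\in\Lambda^2\CH$. It also shows that for $\xi=\sum\xi_{ab}\,\bar e_a\wedge I\bar e_b$ we may assume $(\xi_{ab})$ symmetric. In that case
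\[
R[\xi]=-2\sA\sB\,|\xi^\circ|^2+4K_2\sum_j\xi_{1j}^2+(n-1)K_3\Big(\xi_{11}-\frac1{n-1}\sum_j\xi_{jj}\Big)^2,
\]
where $\xi^\circ$ is the trace-free part of $(\xi_{ab})_{a,b\ge2}$. So the first assertion follows once $K_2\le0$ and $K_3\le0$.

By the expansions in the proof of \cite[Lemma 2.1]{TW1}, $K_2\to-\frac n{n+2}$ and $K_3\to-\frac2{n+2}$ as $d\to0$. The equations for $\dot\sA,\dot\sB,\dot\sC$ in \cite[Lemma 2.2]{TW1} give
\begin{align*}
\dot K_3&=(n+1)\big[(\sA+\sB)K_3+\sC(\sA-\sB)^2\big],\\
\dot K_2&=(n+1)\big[(\sB+\sC)K_2+\sA(\sB-\sC)(\sB-(n-1)\sC)\big].
\end{align*}
The first equation shows that $K_3\le0$. Hence $(n-1)|\sC|\le\min\{2|\sA|,|\sB|\}$, and the second equation shows that $K_2\le0$.

For the second assertion put $N=n-1$ and $t=\sC/\sA$. The two signs just proved give $1/n\le t\le2/N$. In the frames $I\bar e_a$ and $\bar e_a$, the non-zero components of $G$ are
\[
G_{111}=N\sC,\qquad G_{1jj}=G_{j1j}=\sA,\qquad G_{jj1}=-\sC .
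\]
The quadratic forms defining $a_1,\dots,a_4$ are diagonal in these frames. In units of $\sA^2$, we find $|G^-|^2=\frac N2(1+t)^2$ and
\begin{align*}
|G^+|^2&=N^2t^2+N+\tfrac N2(1-t)^2\le\tfrac N2(3+2t+t^2),\\
a_1&=\max\big\{N^2t^2+\tfrac N2(1+t^2),\ \tfrac12(3+t^2)\big\}\le\tfrac N2(1+4t+t^2),\\
a_2=a_3&=N^2t^2+N\le N(1+2t),\\
a_4&=\max\big\{N^2t^2+\tfrac N4(1-t)^2,\ 1+\tfrac14(1-t)^2\big\}\le\tfrac N4(1+6t+t^2).
\end{align*}
The bounds on $a_1$ and $|G^+|^2$ follow. The right side of \eqref{eight} exceeds the left side by at least $\frac N4(1-6t+11t^2)>0$.

\subsection{The Calabi metric case}
Represent the $(1,1)$-part of a $2$-vector $\xi$ by a Hermitian matrix with diagonal blocks $P,P'$ and off-diagonal block $U$, in the unitary frame of \cite[\S3]{TW1}. When the coefficient $c$ in \cite[\S3.1.4]{TW1} equals $1$, the formulae there say that $R[\xi]$ is a positive multiple of
\[
|P-P'^T|^2+(\tr P-\tr P')^2-|U+U^T|^2 .
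\]
For general $c$, the tensor is obtained from this one by scaling the coframe elements $\xi^1,\xi^{n+1}$ by $1/c$ and multiplying by $c^{-2}$. This proves the first assertion.

By \cite[\S3.1.3]{TW1}, the vertical part of $\nabla_Xu$ is complex linear in $u$ and conjugate linear in $X$. Thus $G$ is orthogonal to its transpose, and $|G^+|=|G^-|$. The trivial bounds $a_1,a_2\le|G|^2$ and $a_3,a_4\le|G^+|^2$ now give the second assertion.

\subsection{The Bryant--Salamon metric case}
We use the quantities $\af,\beta,s,\kappa_1,\kappa_2$ and the bundle curvature $F$ of \cite[\S4 and Appendix A]{TW1}, with $\kappa=1$. Since $\af^2/\beta^2>2(\kappa_1+\kappa_2)s$, the number
\[
\vt=2(\kappa_1+\kappa_2)\beta^2s/\af^2
\]
lies in $[0,1)$. By symmetry we may take the point on the first axis of the fiber. Let $v_0$ be the radial unit vector, and let $v_1,\dots,v_{m-1}$ be the other axes, spanning $\CV'$. The first column of $F$ has entries $fJ_\mu$, where $f=\frac12$ for the spinor bundles and $f=1$ otherwise. Here $J_\mu=(\varepsilon_{\mu ij})$ if $n=3$, and the $J_\mu$ are anticommuting complex structures if $n=4$. The connection forms give
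\[
G^+=-\frac{2\kappa_1\beta\sqrt s}{\af^2}\,v_0\otimes g|_{\CH},\qquad G^-=\frac{f\beta\sqrt s}{2\af^2}\sum_{\mu\ge1}v_\mu\otimes J_\mu .
\]
The ratio $\nu=|G^+|^2/|G^-|^2$ is $3$ for $\BS_-(S^4)$ and $2$ otherwise. In units of $|G^-|^2$ we have $a_1=a_2=(1+\nu)/n$, $a_3=\nu$ and $a_4=\nu/n$. The second assertion follows.

For the first, insert $F$ into the formulae of \cite[Appendix A.2]{TW1}. Let $x,y,z$ be the components of $\xi\in\Lambda^2\CH\oplus(v_0\wedge\CV')\oplus\Lambda^2\CV'$, in orthonormal bases that correspond under $F$, with suitable signs. When $n=4$, let $x^\pm$ be the self-dual and anti-self-dual parts of $x$. When $m=3$, write $x^-=(x',x'')\in\BR^2\oplus\BR$. Then $\af^2R[\xi]$ equals
\begin{align*}
\BS(S^3):&\quad\tfrac12(1-\vt)|x+y|^2+\tfrac12(1-\tfrac\vt6)|x+z|^2,\\
\BS_-(S^4):&\quad(1-\vt)\big|\tfrac{x^-}{\sqrt2}+y\big|^2+(1-\tfrac\vt5)\big|\tfrac{x^-}{\sqrt2}+z\big|^2+(1-\tfrac{3\vt}5)|x^+|^2,\\
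\Lambda^2_-(S^4):&\quad(1-\vt)|x'+\sqrt2\,y|^2+(1-\tfrac\vt4)|x''+\sqrt2\,z|^2+(1-\tfrac{3\vt}4)|x^+|^2 .
\end{align*}
Next let $\xi=\sum_{\mu\ge0}v_\mu\wedge\xi_\mu$ with $\xi_\mu\in\CH$, and put $y_\mu=J_\mu^T\xi_\mu$ for $\mu\ge1$. Let $\bar y$ be $\frac12\sum y_\mu$ if $n=3$, and the average of the $y_\mu$ if $n=4$. If $n=3$, let $\xi^\circ$ be the trace-free symmetric part of the matrix $(\xi_1,\xi_2,\xi_3)$. Then $-\af^2R[\xi]$ equals
\begin{align*}
\BS(S^3):&\quad\tfrac12(1-\vt)|\xi_0-\bar y|^2+\tfrac14(3-\vt)|\xi^\circ|^2,\\
\BS_-(S^4):&\quad\tfrac34(1-\vt)|\xi_0-\bar y|^2+(1-\tfrac{2\vt}5)\textstyle\sum_\mu|y_\mu-\bar y|^2,\\
\Lambda^2_-(S^4):&\quad(1-\vt)|\xi_0-\bar y|^2+\tfrac34(2-\vt)\textstyle\sum_\mu|y_\mu-\bar y|^2 .
\end{align*}
So $R'=R$ works in these three cases.

The curvature of $\Lambda^2_-(\BCP^2)$ is that of $\Lambda^2_-(S^4)$ plus $\af^{-2}W$, where $W$ is the Weyl tensor of the base. It has eigenvalues $2,-1,-1$ on $\Lambda^2_+\CH$ and vanishes on $\Lambda^2_-\CH$, so its sectional curvature is at most $1$. Here $|G^-|^2=\vt\af^{-2}$. The restriction of $\af^2R'$ to $\Lambda^2_+\CH$ is therefore $1-\frac34\vt+(1-\vt)W\ge\frac14\vt$. This proves Proposition \ref{structure}. \qed

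\section{Estimates needed for the stability theorem}\label{estimates}

Let $\Sm_t$ be a mean curvature flow with $*\Om=\Om(T_p\Sm_t)>0$, and put $w=-\log*\Om$. At a given point, choose orthonormal bases $\{u_i\}$ of $\CH$ and $\{v_\af\}$ of $\CV$, and angles $\theta_i\in[0,\frac\pi2)$, such that
\[
e_i=c_iu_i+s_iv_i,\qquad\nu_\af=-s_\af u_\af+c_\af v_\af\qquad(c_i=\cos\theta_i,\ s_i=\sin\theta_i)
\]
are orthonormal bases of the tangent and normal spaces. Indices run up to $\max\{n,m\}$, and missing vectors and angles are set to zero. Put
\[
\ld_i=\tan\theta_i,\qquad\tau=\sum_i\ld_i^2,\qquad h_{\af ik}=\langle\nabla_{e_k}e_i,\nu_\af\rangle,\qquad G_{\af ik}=G(v_\af,u_i,u_k).
\]
Note that $1+\tau\le\prod(1+\ld_i^2)=(*\Om)^{-2}$. Finally, let
\[
\Gamma_{\af ik}=c_kG_{\af ik},\qquad Z_{\af ik}=\frac{c_k}{c_\af c_i}G_{\af ik},\qquad Q(h)=|h|^2+\sum_{i,j,k}\ld_i\ld_jh_{ijk}h_{jik}.
\]

\subsection{The evolution equation}

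\begin{lem}\label{evolution}
We have $\CL w=-\mathrm{I}+\mathrm{II}+\mathrm{III}$, where
\begin{align*}
\mathrm{I}&=Q(h)+Q(\Gamma)-2\langle h,Z\rangle,\\
\mathrm{II}&=2\sum_a\Big(\sum_i\ld_iG_{iia}\Big)\Big(\sum_ks_kc_kG_{kak}\Big),\\
\mathrm{III}&=\sum_{i,k}\ld_i\big[R(\nu_i,e_k,e_i,e_k)+s_kc_kR(v_i,u_i,v_k,u_k)\big].
\end{align*}
\end{lem}

\begin{proof}
We have $w=f(T\Sm_t,\CH)$, where $f=-\log\det\langle e_i,u_j\rangle$ is a function on pairs of $n$-planes that is invariant under parallel transport. Move the two planes along geodesics of the Grassmannian, with velocities $X=(X_{\af i})$ and $Y=(Y_{\af i})$. To second order, the matrix of inner products becomes
\[
\mathbf c+t(\mathbf sY-X^T\mathbf s)+t^2\big(X^T\mathbf cY-\tfrac12X^TX\mathbf c-\tfrac12\mathbf cY^TY\big),
\]
where $\mathbf c=\operatorname{diag}(c_i)$ and $\mathbf s=\operatorname{diag}(s_i)$. Hence $\dd f=\sum\ld_i(X_{ii}-Y_{ii})$ and
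\[
\Hess f=|X|^2+|Y|^2+\sum_{i,j}\ld_i\ld_j(X_{ij}X_{ji}+Y_{ij}Y_{ji})-2\sum_{\af,i}\frac{X_{\af i}Y_{\af i}}{c_\af c_i}.
\]
The derivatives of the two planes along $e_k$ are $h_{\cdot\cdot k}$ and $\Gamma_{\cdot\cdot k}$. So the Hessian term in the chain rule for $\CL w$ is $-\mathrm I$.

It remains to evaluate $\dd f$ on the heat operators of the two planes. By the Codazzi equation, the heat operator of $T\Sm_t$ has components $\sum_kR(\nu_\af,e_k,e_i,e_k)$; compare \cite{Wa2} and \cite[Proposition 7.1]{TW1}. That of $\CH$ has components $-\sum_k(\nabla_{e_k}G)(v_\af,u_i,e_k)$. By Lemma \ref{parity},
\[
(\nabla_{e_k}G)(v_i,u_i,e_k)=s_kc_k\big[(\nabla_{v_k}G)(v_i,u_i,u_k)+(\nabla_{u_k}G)(v_i,u_i,v_k)\big].
\]
The first term in the bracket minus the second is $R(v_i,u_i,v_k,u_k)$, by the Codazzi equation for $\CH$. Since $G$ vanishes when its last argument is vertical, the second term equals $-G(v_i,u_i,\nabla_{u_k}v_k)=\sum_aG_{kak}G_{iia}$. These terms add up to $\mathrm{II}+\mathrm{III}$.
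\end{proof}

\subsection{The curvature term}

\begin{lem}\label{curv}
If $*\Om\ge\frac12$, then $\mathrm{III}\le\tau^2|G^-|^2$.
\end{lem}

\begin{proof}
The expression $\mathrm{III}$ is linear in $R$. Since $W$ is Ricci flat, its value on $W$ is
\[
-\sum_{i,k}s_i^2c_k^2\,W[u_i\wedge u_k]=\sum_{i,k}s_i^2s_k^2\,W[u_i\wedge u_k]\le\tau^2 .
\]
So we may assume $R=R'$, and must show that $\mathrm{III}\le0$. For $i\ne k$ put
\begin{align*}
P&=R[u_i\wedge u_k]+R[v_i\wedge v_k], & N&=R(u_i,u_k,v_i,v_k),\\
D&=R[u_i\wedge v_k]+R[u_k\wedge v_i], & Y&=R(u_i,v_k,u_k,v_i).
\end{align*}
Proposition \ref{structure} gives $P\pm2N\ge0$ and $D\pm2Y\le0$. The Bianchi identity gives $R(v_i,u_i,v_k,u_k)=N+Y$.

The term of $\mathrm{III}$ with $k=i$ is $s_i^2R[u_i\wedge v_i]$. By Ricci flatness it equals $-s_i^2\sum_{k\ne i}(R[v_i\wedge u_k]+R[v_i\wedge v_k])$. Expanding the other terms by Lemma \ref{parity}, we get
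\begin{align*}
\mathrm{III}&=\sum_{i\ne k}\ld_i\big[-s_ic_i(c_k^2P+s_k^2D)+2s_kc_k(c_i^2N+s_i^2Y)\big]\\
&=\sum_{i<k}c_i^2c_k^2\Big(-P_{ik}+\tfrac12\ld_i\ld_k\big[(\ld_i-\ld_k)^2(D+2Y)-(\ld_i+\ld_k)^2(D-2Y)\big]\Big)\\
&\le\sum_{i<k}c_i^2c_k^2\big(-P_{ik}+\ld_i\ld_kD_{ik}\big),
\end{align*}
where
\begin{align*}
P_{ik}&=\tfrac12\big[(\ld_i-\ld_k)^2(P+2N)+(\ld_i+\ld_k)^2(P-2N)\big]\ge0,\\
D_{ik}&=-\tfrac12\big[(\ld_i-\ld_k)^2(D+2Y)+(\ld_i+\ld_k)^2(D-2Y)\big]\ge0 .
\end{align*}
Ricci flatness also gives $\sum_{k\ne i}(P+D)=-2R[u_i\wedge v_i]$ for each $i$. Therefore
\[
\sum_{i<k}(P_{ik}-D_{ik})=\sum_{i<k}\big[(\ld_i^2+\ld_k^2)(P+D)-4\ld_i\ld_k(N+Y)\big]=-2R\Big[\sum_i\ld_iu_i\wedge v_i\Big]\ge0 .
\]
Since $c_i^2c_k^2\ge(*\Om)^2\ge\frac14\ge c_i^2c_k^2\ld_i\ld_k$, it follows that $\mathrm{III}\le0$.
\end{proof}

\subsection{The gain from non-integrability}
The tensor $h$ is symmetric in its last two indices, so it cannot cancel $G^-$ in $\mathrm I$.

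\begin{lem}\label{gain}
If $\tau\le\frac18$, then $\mathrm{I}-\mathrm{II}\ge(1-8\tau-10\tau^2)|G^-|^2$.
\end{lem}

\begin{proof}
Since $\ld_i\ld_j\le\tau/2$ for $i\ne j$, we have
\begin{equation}\label{Qh}
Q(h)\ge(1-\tau/2)|h|^2 .
\end{equation}
If $G^-=0$, then $G=0$ and we are done. Otherwise scale $h$ and $G$ so that $|G^-|=1$. Below, $G^\pm$ stands for $G^\pm_{\af ik}$, we put $E=(G^+)^2+(G^-)^2$, and sums run over $\af,i,k$. Let $Z^+$ be the part of $Z$ that is symmetric in $i,k$. By \eqref{Qh},
\begin{equation}\label{I1}
\mathrm I\ge Q(\Gamma)-|Z^+|^2-\frac\tau2\cdot\frac{|Z^+|^2}{1-\tau/2}.
\end{equation}

From $2\ld_i\ld_j|\Gamma_{ijk}\Gamma_{jik}|\le\ld_j^2\Gamma_{ijk}^2+\ld_i^2\Gamma_{jik}^2$ we obtain
\begin{equation}\label{I2}
Q(\Gamma)\ge\sum(1-\ld_i^2-\ld_k^2)G_{\af ik}^2=|G^+|^2+1-2\sum\ld_i^2E .
\end{equation}

Write $c_k/c_i=e^b$. Then $Z^+_{\af ik}=(G^+\cosh b+G^-\sinh b)/c_\af$, where
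\[
\sinh2b=\tfrac12(c_i^2+c_k^2)(\ld_i^2-\ld_k^2),\qquad\sinh^2b\le\tfrac14(\ld_i^2-\ld_k^2)^2 .
\]
It follows that
\begin{align*}
(Z^+_{\af ik})^2&=(1+\ld_\af^2)\big[(G^+)^2+G^+G^-\sinh2b+E\sinh^2b\big]\\
&\le(1+\ld_\af^2)(G^+)^2+(\ld_i^2-\ld_k^2)G^+G^-+\tau(\ld_i^2+\ld_k^2)E .
\end{align*}
Summing, and using $a_1\le2$, gives
\begin{equation}\label{I3}
|Z^+|^2\le|G^+|^2+a_3\tau+2\sum\ld_i^2G^+G^-+4\tau^2 .
\end{equation}
Since $E+2G^+G^-=G_{\af ik}^2$, the inequalities \eqref{I2} and \eqref{I3} yield
\[
Q(\Gamma)-|Z^+|^2\ge1-(a_1+a_2+a_3)\tau-4\tau^2 .
\]
Since $a_3\le|G^+|^2\le3$, \eqref{I3} also gives $|Z^+|^2\le|G^+|^2+\frac{11}2\tau$, and hence $|Z^+|^2/(1-\frac\tau2)\le|G^+|^2+\frac{15}2\tau$. By \eqref{I1},
\[
\mathrm I\ge1-\big(a_1+a_2+a_3+\tfrac12|G^+|^2\big)\tau-\tfrac{31}4\tau^2 .
\]

For $\mathrm{II}$ we use $xy\le(\frac{x+y}2)^2$. Note that $0\le\ld_i-s_ic_i\le\tau\ld_i$, that $a_4\le a_1\le2$, and that $|G^-(\cdot,u,\cdot)|^2\le\frac12$ for unit $u$ by skew-symmetry. Thus
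\begin{align*}
\mathrm{II}&\le2\sum_a\Big(\sum_i\frac{\ld_i+s_ic_i}2G^+_{iia}+\sum_i\frac{\ld_i-s_ic_i}2G^-_{iia}\Big)^2\\
&\le2\tau\Big(\sqrt{a_4}+\frac\tau{2\sqrt2}\Big)^2\le2a_4\tau+\tfrac94\tau^2 .
\end{align*}
The lemma follows from \eqref{eight}.
\end{proof}

\section{The stability of zero sections}\label{stability}

By \cite[\S5]{TW1}, there is a smooth proper convex function $\psi$ on $M$ with the following properties on each compact set: $\psi$ is comparable to $d^2$, and for some $c>0$,
\begin{equation}\label{psi}
\tr_L\Hess\psi\ge c\,\psi\qquad\text{for all $n$-planes }L .
\end{equation}

\begin{proof}[Proof of Theorem \ref{smooth}]
We have $\CL\psi=-\tr_{\Sm_t}\Hess\psi$. So the flow stays in a compact set, and $\max_{\Sm_t}\psi$ decays exponentially. The constants $C$ below depend on that set.

By Lemmas \ref{evolution}, \ref{curv} and \ref{gain},
\[
\CL w\le-(1-8\tau-11\tau^2)|G^-|^2\qquad\text{wherever }(*\Om)^{-2}\le\tfrac98 .
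\]
If $*\Om\ge\frac{19}{20}$, then $\tau\le\frac{39}{361}$ and $8\tau+11\tau^2<0.993$. So $\CL w\le0$ wherever $*\Om$ exceeds a fixed number smaller than $\frac{19}{20}$. By the maximum principle, $\max w$ is non-increasing. In particular $0\le w\le\frac1{19}$.

Lemma \ref{evolution} and \eqref{Qh} also give $\CL w\le-\frac12|h|^2+C$. Thus $\phi=1-12w$ takes values in $[\frac7{19},1]$ and satisfies $\CL\phi\ge6|h|^2-C$. The evolution equation of the second fundamental form, recalled in \cite[\S7.1]{TW1}, gives
\[
\CL|h|^2\le-2|\nabla h|^2+10|h|^4+C(1+|h|^2).
\]
Hence $U=(1+|h|^2)^{1/2}$ satisfies $\CL U\le(5|h|^2+C)U$. At a point where $U/\phi$ reaches a new maximum, $\nabla\log U=\nabla\log\phi$, and so
\[
0\le\frac{\CL U}U-\frac{\CL\phi}\phi\le-|h|^2+C .
\]
Therefore $|h|$ is uniformly bounded. The flow exists for all time, and all derivatives of $h$ are uniformly bounded. The $\Sm_t$ are graphs of sections that are bounded in every $C^k$ and decay exponentially in $C^0$. Interpolation finishes the proof.
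\end{proof}

\section{The optimal volume bound}\label{weak}

We use four standard facts about integral Brakke flows.

\smallskip
\noindent(B1) \emph{Barriers.} For a compactly supported flow, $\sup_{\spt\mu_t}d\to0$ as $t\to\infty$. If $N_t$, $0\le t\le t_1$, is a smooth compact embedded flow and $\spt\mu_0$ lies within a small distance $r\ge0$ of $N_0$, then $\spt\mu_t$ lies within distance $Cr$ of $N_t$. Both follow from White's barrier principle \cite[Appendix]{LS}. The first uses \eqref{psi}. The second uses the inequality $\partial_t\rho-\tr_L\Hess\rho\le C\rho$ for the squared distance $\rho$ to $N_t$; compare \cite{AS}.

\smallskip
\noindent(B2) \emph{Compactness and constancy.} A sequence of flows with bounded mass has a subsequence that converges at every time to an integral Brakke flow. For almost every $t$, a further subsequence converges as varifolds with bounded first variation (\cite[\S7]{Il}, \cite[\S4]{Wh}). A flow supported on a smooth connected flow $N_t$ is an integer multiple of $N_t$ for almost every $t$, since its mean curvature is normal \cite{Br}.

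\smallskip
\noindent(B3) \emph{Regularity.} If the limit in (B2) is a smooth embedded flow with multiplicity one on an open time interval, then the convergence is smooth on compact subintervals \cite{Br,To}.

\smallskip
\noindent(B4) \emph{Clearing out.} Let $n=3$. There is an absolute constant $\eta_0>0$ such that, for small $r$, $\mu_0(B_{7r/2}(p))\le\eta_0r^3$ implies $p\notin\spt\mu_{r^2}$. This follows from the local monotonicity formula \cite[Chapter 4]{Ec} with the cutoff $\big(1-\frac{|x-p|^2+6(t-r^2)}{3r^2}\big)_+^3$, since the Gaussian density is at least $1$ on the support.

\begin{proof}[Proof of Theorem \ref{volume}, except for its last sentence]
The total mass is non-increasing; let its limit be $\Theta\Vol(B)$. Take any sequence $t_j\to\infty$. By (B1) and (B2), a subsequence of the flows $\mu_{t_j+t}$ converges to the static flow $B$ with multiplicity $\Theta$, and $\Theta$ is an integer. Fix a $t$ for which a subsequence converges with bounded first variation. The cycles $T_{t_j+t}$ converge to $B$, because any limit is a cycle of degree one supported in $B$.

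White's theorem \cite[Theorem 1.2]{Wh} states that if integral varifolds converge with bounded first variation and are compatible with integral cycles, then the limits are compatible. Hence $\Theta$ is odd, and so $\Theta\in\{1,3\}$.

Suppose $\Theta=3$. Then the mass is constant, so $\mu_t$ is stationary for almost every $t$. Brakke's inequality gives $\mu_t\le\mu_0$, and thus $\mu_t=\mu_0$ for all $t$. By (B1), $T_0$ is supported in $B$. So $T_0=B$ and $\mu_0$ has mass $\Vol(B)$, a contradiction. Thus $\Theta=1$, and (B3) gives smooth convergence.

For optimality, take a smooth section $\sigma$ that vanishes only on a null set. Let $\Sm^j$ be the graph of $j\epsilon\sigma$, for $j=0,1,2$. The cycle $\Sm^0-\Sm^1+\Sm^2$ is homologous to $B$, and its mass tends to $3\Vol(B)$ as $\epsilon\to0$. The sum of the three flows given by Theorem \ref{smooth} is a compatible enhanced flow starting from this cycle. It converges to $B$ with multiplicity three.
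\end{proof}

\section{Sections that break into sheets}\label{example}

In this section $M=\BS(S^3)$, scaled so that $B$ is the unit sphere, and $q\ge3$ is a fixed odd number. An orthonormal frame of Killing spinors identifies $M$ with $S^3\times\BR^3\times\BR$, with coordinates $(x,z,y)$. We normalize it so that the metric agrees with the product metric along $B$. We work so close to $B$ that lengths in the two metrics differ by at most one percent. Distances and balls refer to the product metric, so (B4) holds with the radius $4r$. For $\ell>0$ and $0\le j\le q-1$, let
\[
S_j=\{z=0,\ y=j\ell\}.
\]

\subsection{Sheets that stay apart}

\begin{lem}\label{apart}
For every small $\ell>0$ there is an $\eta>0$ with the following property. Suppose that at some time an enhanced flow is a sum of $q$ pieces, where the $j$-th piece lies within distance $\eta$ of $S_j$, has degree $\pm1$, and has mass at most $\frac32\Vol(B)$. Then for large $t$ the flow is a disjoint union of $q$ smooth graphs, each converging smoothly to $B$.
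\end{lem}

\begin{proof}
The Jacobi operator of $B$ is $J=\nabla^*\nabla+c_0$ for a constant $c_0>0$, by \cite[Appendix A.2]{TW1}. The eigenvalues of the Dirac operator of $S^3$ have absolute value at least $\frac32$. So the lowest eigenvalue of $J$ is $\ld=\frac34+c_0$, and the sections that are constant in our frame attain it.

For the graph of a section, the flow takes the form $\partial_t\sigma=-J\sigma+O(\|\sigma\|_{C^2}^2)$. For small initial data, the principle of linearized stability \cite[Chapter 9]{Lu} gives $\|\sigma(t)\|_{C^2}\le Ce^{-2\ld t/3}\|\sigma(0)\|_{C^3}$. The operators $e^{t(\ld-J)}$ are uniformly bounded on $C^0$. Duhamel's formula therefore yields
\begin{equation}\label{duhamel}
\big\|e^{\ld t}\sigma(t)-e^{t(\ld-J)}\sigma(0)\big\|_{C^0}\le C\|\sigma(0)\|_{C^3}^2\qquad\text{for all }t\ge0 .
\end{equation}
In particular, the flow $\sigma_j(t)$ of $S_j$ satisfies $e^{\ld t}\sigma_j(t)=(0,j\ell)+O(\ell^2)$. For small $\ell$ these $q$ flows are disjoint.

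Take the given time to be $0$, and let $\eta\to0$. By (B1), the $j$-th piece stays within distance $C\eta$ of the graph of $\sigma_j(t)$ for $t\le2$. By (B2), any limit is an integer multiple of this graph. The multiplicity is at least one because of the degree, and at most one because of the mass. By (B3), the piece is at time $1$ the graph of a section that is $o(1)$-close to $\sigma_j(1)$ in $C^3$.

Let $\sigma_j'(t)$, $t\ge1$, be the smooth flow of that section. Since $\|\sigma_j(1)\|_{C^3}=O(\ell)$, \eqref{duhamel} gives
\[
e^{\ld t}\sigma_j'(t)=(0,j\ell)+O(\ell^2)+o(1)
\]
uniformly for $t\ge1$. So the $q$ graphs stay disjoint. By (B1) the enhanced flow is supported on them. Each has multiplicity one, for the same reasons as before.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{volume}]
Take $q=3$ and $\ell$ small. Form the oriented connected sum of $S_0$, $-S_1$ and $S_2$ by thin tubes along two arcs. This is an embedded sphere of degree one, with volume as close to $3\Vol(B)$ as we wish.

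Fix a small $r$, and then make the tubes thin enough. By (B4), any enhanced flow stays near the union of the $S_j$ and the arcs until time $r^2$. At that time it lies within distance $5r$ of $\bigcup S_j$. The $S_j$ are homologically independent in a neighborhood of that union, so the three pieces have degrees $1,-1,1$. Each piece has mass at least $\Vol(B)$, hence at most $\frac32\Vol(B)$. Now Lemma \ref{apart} applies.
\end{proof}

\subsection{Construction of the section}
We join $q$ sheets of alternating orientation by very many thin walls, and unfold the result into a graph by a tiny horizontal displacement. The walls will disappear almost at once.

Constants are chosen in the order $K,\Lambda,\ell,\eta,a,\dt$. The first two are large, and the others are small. The pair $\ell,\eta$ is as in Lemma \ref{apart}. From now on, $C$ denotes constants that do not depend on these six numbers.

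Identify $S^3$ with the boundary of a $4$-simplex by radial projection. Take a fine edgewise subdivision, followed by one barycentric subdivision. This gives triangulations $\mathcal T$ whose simplices have diameter at most $\dt$ and inradius at least $\dt/C$, for arbitrarily small $\dt$.

\subsubsection{A steep patch}
Use affine coordinates centered at an interior point of one face of the $4$-simplex. Fix a smooth compactly supported map $\beta:\BR^3\to\BR^3$ with $\beta(x)=x$ for $|x|\le1$. Put
\[
b(x)=\Lambda a\,\beta(x/a),\qquad P=\{|x|<a\},\qquad N_j=\{z=b(x),\ y=j\ell\}.
\]
For small $\ell$ and $a$, the graph $N_j$ lies within distance $\eta/4$ of $S_j$ and has volume less than $\frac54\Vol(B)$. The patch $P$ will be used to control multiplicities.

\subsubsection{Separating the edges}
Let $Z:S^3\to\BR^3$ be affine on each simplex, with values
\[
Z(v)=b(v)+\Lambda\dt\,\zeta_v,\qquad|\zeta_v|\le\kappa_0,
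\]
at the vertices. Then $|DZ|\le C\Lambda$ and $|Z-b|\le C\Lambda\dt$. Fix the absolute constant $\kappa_0$ so that $|\det DZ|\le1.1\Lambda^3$ on the simplices contained in $P$. Put $\hat Z(x)=(x,Z(x))$.

Cut each edge of $\mathcal T$ into two closed half-edges, each \emph{belonging} to one endpoint. Call two half-edges \emph{related} if they lie in the same edge or belong to the same vertex.

\begin{lem}\label{sparse}
If $\Lambda$ is large in terms of $K$, the $\zeta_v$ can be chosen so that the images under $\hat Z$ of any two unrelated half-edges are at distance greater than $30K\dt$.
\end{lem}

\begin{proof}
Choose the $\zeta_v$ independently and uniformly at random. Only pairs at distance at most $30K\dt$ in $S^3$ matter. Such a pair involves three or four vertices. The corresponding points $Z(v)/(\Lambda\dt)$ are uniformly distributed in balls of radius $\kappa_0$, whose centers are at mutual distance at most $CK$.

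The $Z$-images of the two half-edges meet only if the three points are collinear, or the four points are coplanar. These are closed conditions of measure zero. By compactness, the probability that the images come within distance $30K\dt$ tends to zero as $\Lambda\to\infty$, uniformly in the pair, $a$ and $\dt$. The number of other pairs that share a vertex with a given pair is bounded in terms of $K$. The Lov\'asz local lemma \cite{EL} gives a choice for which no pair fails.
\end{proof}

\subsubsection{Folding}
The vertices $v_0,\dots,v_3$ of a tetrahedron $\Delta$ of $\mathcal T$ are barycenters of simplices of dimensions $0,\dots,3$. Write each $x\in\Delta$ as
\[
x=(1-s)x'+sx'',\qquad x'\in[v_0,v_1],\quad x''\in[v_2,v_3],\quad s\in[0,1].
\]
Let $\gamma=(\gamma_1,\gamma_2):[0,1]\to\BR^2$ be the polygonal path of constant speed through
\[
(0,0),\ (1,0),\ (1,1),\ (0,1),\ (0,2),\ (1,2),\ \dots,\ (0,q-1),\ (1,q-1).
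\]
Define
\[
g(x)=(1-\gamma_1(s))x'+\gamma_1(s)x'',\qquad\sigma(x)=\big(Z(g(x)),\,\ell\gamma_2(s)\big),\qquad\Phi(x)=(g(x),\sigma(x)).
\]
Since $\gamma_1(0)=0$ and $\gamma_1(1)=1$, the map $g:S^3\to S^3$ is well defined and $C$-Lipschitz. It preserves each simplex.

The segments of $\gamma$ divide $\Delta$ into $2q-1$ slabs. On the slab where $\gamma_2=j$, the map $g$ takes the interior bijectively onto the interior of $\Delta$, with orientation $(-1)^j$. The other slabs, called \emph{walls}, are mapped by $g$ onto edges. Hence, as currents,
\begin{equation}\label{push}
\Phi_*S^3=\sum_j(-1)^j\,\hat Z(S^3)\times\{j\ell\}.
\end{equation}

\begin{lem}\label{graph}
If $K$ is large, then for small $\dt$ there is a smooth section $\tilde\sigma$, with $|\tilde\sigma-\sigma|\le\dt$, whose graph $\Sm_\dt$ has the following properties.
\begin{enumerate}
\item If $|y(p)-j\ell|\ge5K\dt$ for all $j$, then $\Vol(\Sm_\dt\cap B_{4K\dt}(p))\le\eta_0(K\dt)^3$.
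\item For each tetrahedron $\Delta$ and each $j$,
\begin{equation}\label{weighted}
\int_{\Sm_\dt\cap\pi^{-1}(\Delta)}\sech\frac{y-j\ell}{\Lambda\dt}\le1.1\,|Z(\Delta)|+C\Lambda^2\dt^3 .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Consider first the Lipschitz graph of $\sigma$. Parametrize a wall by the unit cube, using affine parameters for $x'$, $x''$ and $s$. The derivatives of $x$ are $O(\dt)$. The component $z$ is an affine function of one parameter, and $y$ is an affine function of another. Let $D_1,D_2\ge\dt$. By Hadamard's inequality, the part of the graph over the wall on which $z$ and $y$ lie in sets of diameters $D_1$ and $D_2$ has volume at most
\begin{equation}\label{wall}
C\dt D_1D_2 .
\end{equation}

For $p$ as in the first assertion, $B_{5K\dt}(p)$ meets the graph only over walls. If $(x,\sigma(x))$ lies in this ball, then $\Phi(x)\in B_{6K\dt}(p)$. By Lemma \ref{sparse}, the half-edges that contain these points $g(x)$ are pairwise related. So at most $C$ walls occur, and the volume in the ball is at most $CK^2\dt^3$ by \eqref{wall}. Fix $K$ so that this is less than $\frac12\eta_0(K\dt)^3$.

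For \eqref{weighted}, the graph over the slab $\gamma_2=j$ has volume at most $1.1|Z(\Delta)|+C\Lambda^2\dt^3$, since its Jacobian in the product metric is at most $|\det D(Z\circ g)|+C\Lambda^2$. The slabs at the other levels contribute at most $C\Lambda^3\dt^3\sech(\ell/(\Lambda\dt))$, which is less than $\dt^3$ for small $\dt$. Cut each wall into pieces on which $y$ varies by at most $\Lambda\dt$. By \eqref{wall}, each piece has volume at most $C\Lambda^2\dt^3$, and the weights are summable.

Finally, approximate $\sigma$ by smooth sections in $C^0$ and in $W^{1,3}$. The volume elements converge in $L^1$, so a close enough approximation has both properties.
\end{proof}

If $\ell$, $a$ and $\dt$ are small enough, then $\Sm_\dt\subset\{d<\epsilon\}$.

\subsection{Proof of Theorem \ref{split}}
Let $(\mu_t,T_t)$ be any enhanced flow starting from $\Sm_\dt$, and put $t_0=(K\dt)^2$. We verify the hypotheses of Lemma \ref{apart}.

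\smallskip
\noindent\emph{Step 1: the walls disappear.}
By (B4), for $t\le t_0$ the support of $\mu_t$ lies within distance $4K\dt$ of $\Sm_\dt$, and hence within distance $6K\dt$ of $\Phi(S^3)$. By (B4) and Lemma \ref{graph}, $\mu_{t_0}$ is a sum of pieces $\mu^j$ supported in $\{|y-j\ell|<5K\dt\}$. The piece $\mu^j$ lies within distance $C\Lambda\dt$ of $N_j$.

\smallskip
\noindent\emph{Step 2: the $j$-th piece has degree $(-1)^j$.}
For each vertex $v$, let $O_v\subset S^3\times\BR^3$ be the open $10K\dt$-neighborhood of the $\hat Z$-images of the half-edges belonging to $v$. Let $O=\bigcup O_v$. By Lemma \ref{sparse}, a point lies in at most two of the $O_v$, and if it lies in two, their vertices span an edge. A partition of unity therefore defines a map from $O$ to the $1$-skeleton of $\mathcal T$. This map is $CK\dt$-close to $\pi$, and so it is homotopic to $\pi$. Thus $\pi^*\mathrm{vol}_B=\dd\xi$ on $O$ for some $2$-form $\xi$.

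Fix $i\in\{0,\dots,q-1\}$. Let $\chi(y)$ equal $1$ for $y\le(i+\frac13)\ell$ and $0$ for $y\ge(i+\frac23)\ell$. The form
\[
\omega=\chi\,\pi^*\mathrm{vol}_B+\dd\chi\wedge\xi
\]
is well defined and closed on
\[
U=(O\times\BR)\cup\bigcup_j\{|y-j\ell|<10K\dt\}.
\]
Until time $t_0$ the flow stays in a compact subset of $U$. Also, $\Sm_\dt$ is homotopic to $\Phi$ in $U$. So $T_{t_0}(\omega)=(\Phi_*S^3)(\omega)$. By \eqref{push}, the degrees of the pieces $0,\dots,i$ add up to $\sum_{j\le i}(-1)^j$. As $i$ is arbitrary, the claim follows.

\smallskip
\noindent\emph{Step 3: the mass over the patch.}
Let $f$ be a smooth positive function on $S^3$, independent of $\dt$, and put $\varphi=f(x)\sech\frac{y-j\ell}{\Lambda\dt}$. For small $\dt$ we have $|\nabla\varphi|\le2\varphi/(\Lambda\dt)$. The integrand in Brakke's inequality then satisfies
\[
-\varphi|H|^2+\langle\nabla\varphi,H\rangle\le\frac{|\nabla\varphi|^2}{4\varphi}\le\frac\varphi{(\Lambda\dt)^2}.
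\]
Hence $\mu^j(f)\le\cosh(5K/\Lambda)\,e^{K^2/\Lambda^2}\mu_0(\varphi)$. Now sum \eqref{weighted} over the tetrahedra. If $\Lambda$ is large in terms of $K$, we obtain
\begin{equation}\label{patch}
\limsup_{\dt\to0}\mu^j(f)\le\tfrac32\Lambda^3\int_Pf\,\dd x+C\Lambda^3\int_{S^3\setminus P}f .
\end{equation}
In particular the masses of the $\mu^j$ stay bounded as $\dt\to0$.

\smallskip
\noindent\emph{Step 4: the total mass of each piece.}
Fix $t_1>0$ so that on $[0,t_1]$ the smooth flows $N_j(t)$ exist, are embedded and disjoint, and lie within distance $\eta/2$ of $S_j$. By (B1), for small $\dt$ the pieces stay separate until time $t_0+t_1$, and lie within distance $\eta$ of the $S_j$. We claim that for small $\dt$, and for every enhanced flow, each piece has mass at most $\frac32\Vol(B)$ at that time.

If not, take a sequence of counterexamples with $\dt\to0$ and the same $j$. By (B1) and (B2), a subsequence of the $j$-th pieces, started at $t_0$, converges to a flow $\bar\mu_t$ that is an integer multiple $\Theta(t)$ of $N_j(t)$ for almost every $t$. The part of $N_j$ over $P$ has volume at least $0.9\Lambda^3|P|$. Letting $f$ approach the indicator function of $P$ in \eqref{patch} gives
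\[
\bar\mu_0(\pi^{-1}(P))\le\tfrac32\Lambda^3|P|<2\Vol\big(N_j\cap\pi^{-1}(P)\big).
\]
So there is a cutoff function $\chi$ on $P$ with $\bar\mu_0(\chi^2)<2\int_{N_j}\chi^2$. Brakke's inequality gives $\bar\mu_t(\chi^2)\le\bar\mu_0(\chi^2)+O(t)$. Thus $\Theta(t)\le1$ for almost every small $t$. Since the mass is non-increasing, $\bar\mu_{t_1}$ has mass at most $\Vol(N_j)<\frac54\Vol(B)$. This is a contradiction.

\smallskip
For small $\dt$, Lemma \ref{apart} therefore applies at time $t_0+t_1$ to every enhanced flow starting from $\Sm_\dt$. If the smooth flow of $\Sm_\dt$ existed for all time, it would be such a flow with connected support, which is impossible. \qed

\end{document}
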